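\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title{Exact Asymptotics for Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An approximate counter receives up to $n$ increments and must report their number to within relative error $\eps$, with failure probability at most $\delta$. Nelson and Yu determined the number of bits needed up to a factor $3+o(1)$, which leaves a polynomial gap in the number of memory states. We show that the optimal number of states is $(1+o(1))\,\nu\ln(1+n/\nu)$, for an explicit $\nu=\nu(\eps,\delta)$, whenever at least two of $\eps$, $\delta$ and $\nu/n$ tend to zero. This determines the space complexity up to an additive $o(1)$ bits. If $\eps,\delta\to0$ then $\nu\sim\eps^{-2}\ln(1/\delta)$. For fixed $\delta$ the constant involves a Gaussian quantile, and for fixed $\eps$ it involves the dilogarithm. The optimum is attained by the Morris Counter, started after a short phase of exact counting.
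\end{abstract}

\section{Introduction}

A register that counts exactly up to $n$ needs $n+1$ states. Morris \cite{Morris78} observed that $O(\log n)$ states are enough if the register may use randomness and answer approximately. His counter holds an integer $X$, which each increment raises with probability $(1+a)^{-X}$; it was analyzed further in \cite{Flajolet85,GS09}. Nelson and Yu \cite{NY22} proved that relative error $\eps$ and failure probability $\delta$ cost $\Theta(\min\{\log n,\log\log n+\log(1/\eps)+\log\log(1/\delta)\})$ bits.

Approximate counters are used in large arrays, with only a few bits each. One would therefore like to know whether some other algorithm saves even a fraction of a bit per counter over Morris's. We show that asymptotically none does.

We work in the model of the lower bound of \cite{NY22}. A \emph{counter} is a time-homogeneous Markov chain $X_0,X_1,\ldots$ on a finite or countable set of states, making one step per increment. A query after $N$ increments returns an estimate $\hat N_N$, computed from $X_N$ and fresh randomness. An \emph{$(n,\eps,\delta)$-counter} is one with
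\[
\Pr\bigl(|\hat N_N-N|>\eps N\bigr)\le\delta\qquad\text{for all }0\le N\le n .
\]
We take $X_0$ to be deterministic; this and the requirement at $N=0$ cost at most one extra state. Let $K(n,\eps,\delta)$ be the least number of states of such a counter, so that the space complexity is $\log K$ bits.

To describe the constant, let $\Li_2(\theta)=-\int_0^1\ln(1-\theta u)\,du/u$ be the dilogarithm, and for $\theta<1$ put
\[
f(\theta)=\int_0^1\frac{du}{1-\theta u},\qquad I(\theta)=\theta f(\theta)-\Li_2(\theta).
\]
For $0<\eps<1$ there are unique $\theta_-<0<\theta_+<1$ with
\begin{equation}\label{eq:theta}
I(\theta_+)=I(\theta_-),\qquad (1-\eps)f(\theta_+)=(1+\eps)f(\theta_-).
\end{equation}
Let $D(\eps)=I(\theta_\pm)$. Then $D(\eps)\sim\eps^2$ as $\eps\to0$ (see Section~\ref{sec:notation}). Let $z$ be the number that a standard Gaussian exceeds in absolute value with probability $\delta$, and set
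\[
\nu=\nu(\eps,\delta)=\frac{z^2}{2D(\eps)} .
\]

\begin{theorem}\label{thm:main}
Let $\eps,\delta\in(0,1/2]$ depend on $n$, and suppose that as $n\to\infty$ at least two of $\eps$, $\delta$, $\nu/n$ tend to $0$. Then
\[
K(n,\eps,\delta)=(1+o(1))\,\nu\ln(1+n/\nu).
\]
\end{theorem}

No relation between the rates of convergence is assumed. For example, if $\eps,\delta\to0$ and $\nu=n^{o(1)}$, the space complexity is
\[
\log\ln n+2\log(1/\eps)+\log\ln(1/\delta)+o(1)\quad\text{bits}.
\]

The lower bound also applies when the memory usage is a random variable. Let $R$ be the number of distinct states among $X_0,\ldots,X_n$. If states are bit strings of varying length, the run uses at least $\log R-1$ bits at some moment.

\begin{theorem}\label{thm:lower}
Under the hypothesis of Theorem~\ref{thm:main}, every $(n,\eps,\delta)$-counter has $\E R\ge(1-o(1))\,\nu\ln(1+n/\nu)$. If $\delta\to0$, then $R\ge(1-o(1))\,\nu\ln(1+n/\nu)$ with probability $1-o(1)$.
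\end{theorem}

The appendix shows that none of the three limits is enough by itself for the formula to hold. We do not determine the constant when only one of them is available. In particular, we leave open whether the formula holds when $\eps\to0$, $\delta<1/2$ is fixed and $n=\Theta(\eps^{-2})$.

\subsection{Comparison with previous bounds}

The best upper bound in \cite{NY22} is $\log\log n+2\log(1/\eps)+\log\log(1/\delta)+O(1)$ bits. Up to lower-order terms and a cap at $\log n$, the lower bound there is the \emph{maximum} of $\log\log n+\log(1/\eps)$ and $\log\log(1/\delta)$. Theorem~\ref{thm:main} shows that the three costs add and that the coefficient $2$ is necessary, and it identifies the additive constant. The later bounds for many counters \cite{AHNY22} and for vector counters \cite{Wang24} also leave constant factors in the number of bits.

Sharp results are known for hitting times. Tsidon, Hanniel and Keslassy \cite{THK12} and Einziger, Fellman, Friedman and Kassner \cite{EFFK16} consider unbiased counters that at each step either stay put or move up by one. In this class, a Morris-type schedule minimizes the largest coefficient of variation of a hitting time. Aldous and Shepp \cite{AS87} showed that the Erlang law is the least variable hitting time of a continuous-time chain of given size, and O'Cinneide \cite{OC91} strengthened this to majorization. A general counter, however, may revisit states, and it promises only to be right at each fixed time. It is not clear that any of its hitting times is concentrated.

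\subsection{Overview of approach}

For the upper bound we follow \cite{NY22} in writing the time to reach a state as a sum of geometric variables, and we estimate the tails of this sum without losing constants.

For the lower bound we condition on the loop erasure of the trajectory. The time spent in loops at each remaining state is then an independent compound geometric variable. If the loops are short, the chain resembles a counter that only moves forward, and we can compare it with Morris's. We must also show that different time scales use different states.

When $\delta\to0$, we first attach to each state a short interval of times outside which it is unlikely to be visited. This bounds the loops and separates the scales. If too few states are used, then at some state the mean elapsed time has grown at least as fast, measured from every earlier state of the same scale, as in a Morris Counter whose base is too large. A change of measure shows that this state is visited outside its interval too often.

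When $\delta$ is constant, the counter can afford to lose track of time. We show instead that a successful run has loops of only boundedly many essentially different lengths, so long loops are absent at most scales. At those scales the Berry--Esseen theorem bounds the success probability in terms of the rate at which new states appear. In both regimes, our treatment of repeated states can be seen as a quantitative form of the pumping argument of \cite{NY22}.

\subsection{Notation}\label{sec:notation}

We write $\log$ for $\log_2$, $c$ and $C$ for positive absolute constants, $L=\ln(1/\delta)$ and $\Lambda=\ln(n/\nu)$. Parameters such as $\eta$ are fixed before $n\to\infty$. By passing to subsequences we assume that $\eps$, $\delta$ and $n/\nu$ converge in $[0,\infty]$. Let $\Psi(x)$ be the standard Gaussian measure of $[-x,x]$. It is concave on $[0,\infty)$, $\Psi(z)=1-\delta$, and $z^2/2\sim L$ as $\delta\to0$.

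With $\chi(\alpha)=\alpha-1-\ln\alpha$ we have
\begin{equation}\label{eq:I}
I(\theta)=\int_0^1\chi\Bigl(\frac1{1-\theta u}\Bigr)\frac{du}{u}.
\end{equation}
So $I$ increases strictly from $0$ to $\infty$ as $\theta$ moves from $0$ to either end of $(-\infty,1)$. Since $f$ increases from $0$ to $\infty$ on $(-\infty,1)$, the system \eqref{eq:theta} has a unique solution, continuous in $\eps$. The expansions $f(\theta)=1+\theta/2+O(\theta^2)$ and $I(\theta)=\theta^2/4+O(|\theta|^3)$ give $\theta_\pm\sim\pm2\eps$ and $D(\eps)\sim\eps^2$ as $\eps\to0$.

We use two classical facts about a sum $S=\sum_iY_i$ of independent variables. By the Berry--Esseen theorem \cite{Petrov75}, if $\E|Y_i-\E Y_i|^3\le b\Var Y_i$ for all $i$, then the distribution function of $S$ is uniformly within $Cb/\sqrt{\Var S}$ of the Gaussian one with the same mean and variance. Next, let $Q(Y;w)=\sup_x\Pr(x\le Y\le x+w)$. The Kolmogorov--Rogozin inequality \cite{Rogozin61} states that for $0<w'\le w$,
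\begin{equation}\label{eq:KR}
Q(S;w)\le \frac{Cw}{w'}\Bigl(\sum_i\bigl(1-Q(Y_i;w')\bigr)\Bigr)^{-1/2}.
\end{equation}

\section{Sharp upper bound for approximate counting}

Algorithm~\ref{alg} has integer parameters $1\le q\le M$ and a real parameter $\beta>0$. Put
\[
m_j=(1+1/M)^j,\qquad \mu_j=q+M(m_j-1).
\]
The algorithm counts exactly up to $q$ and then runs a Morris Counter. Handling small counts exactly is an idea of \cite{GS09,NY22}.

\begin{algorithm}[h]
\caption{The Morris Counter after an exact phase.}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Init():} $X\gets0$
\State \textbf{Increment():} set $X\gets X+1$ with probability $1$ if $X\le q$, and $1/m_{X-q}$ otherwise
\State \textbf{Query():} return $X$ if $X\le q$, and $\beta\mu_{X-q}$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Under the hypothesis of Theorem~\ref{thm:main}, $K(n,\eps,\delta)\le(1+o(1))\,\nu\ln(1+n/\nu)$.
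\end{theorem}

\begin{proof}
If $n/\nu\to0$, count exactly. Otherwise fix $\eta>0$ and let $M=\lceil(1+\eta)\nu\rceil$. If $\eps\to0$, take $q=\lceil\sqrt\eps M\rceil$ and $\beta=1$. If not, then $\delta\to0$ and $n/\nu\to\infty$, and we take $q=M$ and $\beta=(1-\eps)f(\theta_+)=(1+\eps)f(\theta_-)$.

The first state beyond $q$ whose output exceeds $(1+\eps)n$ can be made absorbing without changing any failure probability. The number of states is then at most
\[
q+2+(M+1)\ln\Bigl(1+\frac{(1+\eps)n}{\beta M}\Bigr)\le(1+\eta+o(1))\,\nu\ln(1+n/\nu).
\]
As $\eta$ is arbitrary, it remains to prove correctness for $N>q$.

The time to reach state $q+j$ is $H_j=q+\sum_{0\le i<j}G_i$, where the $G_i$ are independent and geometric on $\{1,2,\ldots\}$ with means $m_i$. Thus $\E H_j=\mu_j\ge qm_j$ and
\[
V_j:=\Var H_j=\sum_{0\le i<j}m_i(m_i-1)\le\frac{M(m_j-1)^2}2\le\frac{\mu_j^2}{2M}.
\]
An overestimate means that $H_j\le N$ for the least $j\ge1$ with $\beta\mu_j>(1+\eps)N$. An underestimate means that $H_{j'}>N$ for the largest $j'\ge2$ with $\beta\mu_{j'-1}<(1-\eps)N$, if there is one. Since $\mu_{j'-1}\ge(1-1/q)\mu_{j'}$, it suffices to show that for every $j$, each of the events
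\begin{equation}\label{eq:tails}
H_j\le\frac{\beta\mu_j}{1+\eps},\qquad H_j\ge\frac{(1-1/q)\beta\mu_j}{1-\eps}
\end{equation}
has probability at most $\delta/2$. If $\eps\to0$ then $1/q=O(\eps^{3/2})$, so each event is a deviation of at least $(1-o(1))\eps\mu_j$ from the mean.

\emph{Case 1: $\eps\to0$ and $\delta\not\to0$.} If $V_j\le\eps^{5/2}\mu_j^2$, Chebyshev's inequality gives probability $o(1)$. Otherwise use $\E|G_i-m_i|^3\le Cm_i\Var G_i$ (a special case of Lemma~\ref{lem:moments} below). The Berry--Esseen error is $O(m_j/\sqrt{V_j})=O(\eps^{1/4})$. The deviation is at least $(1-o(1))\eps\sqrt{2M}\ge(\sqrt{1+\eta}-o(1))z$ standard deviations, so its probability is eventually below $\delta/2$.

\emph{Case 2: $\eps,\delta\to0$.} For $\lambda m_i<1$ we have
\begin{equation}\label{eq:mgf}
\ln\E e^{\lambda G_i}=-\ln\bigl(1-m_i(1-e^{-\lambda})\bigr)\le-\ln(1-\lambda m_i).
\end{equation}
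When $|\lambda|m_i=o(1)$, the second derivative of the left side is $(1+o(1))m_i(m_i-1)$. Take $\lambda=\pm2M\eps/\mu_j$, so that $|\lambda|m_j\le2\sqrt\eps$. Then $\ln\E e^{\lambda(H_j-\mu_j)}\le(1+o(1))M\eps^2$. By Markov's inequality each event has probability at most $e^{-(1-o(1))M\eps^2}\le\delta^{1+\eta-o(1)}$.

\emph{Case 3: $\eps\not\to0$ and $\delta\to0$.} Here $\mu_j=Mm_j$ and $q=\sum_{i<0}m_i$. Let $\theta=\theta_\pm$ and $\lambda=\theta/m_j$. Using \eqref{eq:mgf} for $i\ge0$ and $\lambda m_i\le-\ln(1-\lambda m_i)$ for $i<0$,
\[
\ln\E e^{\lambda H_j}\le-\sum_{d\ge1}\ln\bigl(1-\theta(1+1/M)^{-d}\bigr)=M\Li_2(\theta)+O(1),
\]
by comparing a monotone sum with its integral. The thresholds in \eqref{eq:tails} are $f(\theta_-)\mu_j$ and $(1-1/M)f(\theta_+)\mu_j$. So each event has probability $O(e^{-MD(\eps)})\le\delta^{1+\eta-o(1)}$.
\end{proof}

\section{Space lower bound}

We now prove Theorem~\ref{thm:lower}. Together with Theorem~\ref{thm:upper} it gives Theorem~\ref{thm:main}. Fix an $(n,\eps,\delta)$-counter, and write $\Pr_y$ for its law when started in state $y$. From here on, geometric variables take values in $\{0,1,\ldots\}$.

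\subsection{Loop erasure}

Stop the chain by a rule that, at each visit to a state $y$, stops with a probability depending only on $y$. Let $T$ be the stopping time. On $\{T<\infty\}$, define the \emph{loop erasure} $\gamma=(\gamma_0,\ldots,\gamma_k)$ as follows. Put $\gamma_0=X_0$, let $\sigma_i$ be the last time in $[0,T]$ at which the chain is at $\gamma_i$, and put $\gamma_{i+1}=X_{\sigma_i+1}$, until $\sigma_k=T$. The $\gamma_i$ are distinct. \emph{Piece $i$} is the part of the trajectory from time $\sigma_{i-1}+1$ to time $\sigma_i$, where $\sigma_{-1}=-1$. If $Y_i$ is its number of steps, then
\[
\sigma_j=j+Y_0+\cdots+Y_j .
\]
Piece $i$ is a concatenation of \emph{excursions}: paths from $\gamma_i$ to the first return to $\gamma_i$ that avoid $\gamma_0,\ldots,\gamma_{i-1}$.

Call a random variable a \emph{$b$-delay} if it is the sum of a geometric number of i.i.d.\ terms in $[1,b]$, the number being independent of the terms. The constant $0$ counts as a $b$-delay. The following decomposition is standard; see \cite[Chapter 9]{LL10}.

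\begin{lemma}\label{lem:erase}
Given $\gamma$, the pieces are independent, and each consists of a geometric number of i.i.d.\ excursions. If piece $i$ is further conditioned to have no excursion longer than $b$, then $Y_i$ is a $b$-delay.
\end{lemma}

\begin{proof}
Stopped trajectories with loop erasure $\gamma$ correspond bijectively to choices of a finite sequence of excursions at each $\gamma_i$. The probability of a trajectory is a factor depending only on $\gamma$, times one weight for each excursion. Forbidding long excursions sets their weights to zero and preserves this product form.
\end{proof}

\begin{lemma}\label{lem:moments}
(a) A $b$-delay $Y$ with mean $\ell$ satisfies $\ell^2\le\Var Y\le\ell^2+b\ell$, and $\E|Y-\ell|^r\le C(\ell+b)^{r-2}\Var Y$ for $r=3,4$.

(b) Let $S$ be a finite sum of independent $b$-delays. Suppose $\Pr(S\notin J)\le\pi\le c$ for an interval $J$ of length $w$. Then $\Var S\le w^2+b^2/2$, and $\E S$ is within $2\sqrt\pi\,(w+b)$ of $J$.
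\end{lemma}

\begin{proof}
(a) Let $g$ be the mean number of terms, $\zeta$ one term, and $c_r=g\E\zeta^r$. Then $c_1=\ell$ and $c_{r+1}\le bc_r$. Expanding $\ln\E e^{\lambda Y}=-\ln(1-g(\E e^{\lambda\zeta}-1))$ shows that the variance is $c_1^2+c_2$ and the fourth cumulant is $c_4+4c_1c_3+3c_2^2+12c_1^2c_2+6c_1^4$. This gives the variance bounds and the case $r=4$. Cauchy--Schwarz gives $r=3$.

(b) Let $V=\Var S$. By (a), $\E(S-\E S)^4\le C(V+b^2)^2$. For an independent copy $S'$, Cauchy--Schwarz yields
\[
2V=\E(S-S')^2\le w^2+C\sqrt\pi\,(V+b^2),
\]
which proves the first claim when $c$ is small. If $d>0$ is the distance from $\E S$ to $J$, Cantelli's inequality gives $1-\pi\le V/(V+d^2)$, so $d^2\le2\pi V$.
\end{proof}

\subsection{Vanishing failure probability}

Assume $\delta\to0$. Fix $\eta\in(0,1/200]$ and $\rho\ge200$. Let $t$ be a positive integer and $h=t/\rho$, with $t+2h\le n$. The estimates below are uniform in $t$.

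\begin{lemma}\label{lem:track}
There are closed, possibly empty, intervals $J(y)\subseteq[0,t]$ such that
\begin{equation}\label{eq:J}
(1-\eps)u'-(1+\eps)u\le4\eps h\qquad\text{for all }u,u'\in J(y),
\end{equation}
and the event $\cG=\{s\in J(X_s)\text{ for }s=0,\ldots,t\}$ has probability at least $1-4e^\rho\delta$.
\end{lemma}

\begin{proof}
Let $G$ be an independent geometric variable with mean $h$, and put
\[
e(y,u)=\Pr_y\bigl(u+G\le n\text{ and }|\hat N_G-(u+G)|>\eps(u+G)\bigr).
\]
Let $J(y)$ be the convex hull of the integers $u\in[0,t]$ with $e(y,u)<1/4$. Let $u\le u'$ be its endpoints. Since $\Pr(G>2h)\le1/2$, some outcome has $G\le2h$ and an estimate that is correct for both $u+G$ and $u'+G$. Hence $(1-\eps)(u'+G)\le(1+\eps)(u+G)$, which gives \eqref{eq:J}.

Now $e(X_0,0)\le\delta$ and $\Pr(G\ge s)\ge e^{-s/h}$. Apply the Markov property, and the memorylessness of $G$, at the first $s\le t$ with $s\notin J(X_s)$. This gives $\delta\ge\Pr(\cG^c)\,e^{-\rho}/4$.
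\end{proof}

By \eqref{eq:J}, each $J(y)$ has length at most $b:=3\eps t$, and $\max J(y)\le3\min J(y)+4h$. Stop the chain at the first state $y$ with $t\in J(y)$. On $\cG$ we have $T\le t$, every excursion has length at most $b$, and $\sigma_j\in J(\gamma_j)$ for all $j$.

Call $\gamma$ \emph{good} if $\Pr(\cG^c\mid\gamma)\le L\delta$. By Markov's inequality, with probability $1-o(1)$ the event $\cG$ holds and $\gamma$ is good. Fix a good $\gamma$. Condition on it and on the absence of excursions longer than $b$; the latter can only make $\cG$ more likely. The $Y_i$ are now independent $b$-delays, and $\sigma_j\notin J(\gamma_j)$ has probability at most $L\delta$. Let $\ell_i=\E Y_i$, and let $g_i\le\ell_i$ be the mean number of excursions in piece $i$.

We use a change of measure, as in the proof of Cram\'er's theorem. To \emph{tilt} piece $i$ by $\alpha_i>0$ is to replace $g_i$ by $\alpha_ig_i$, keeping the law of an excursion. The relative entropy of the new law with respect to the old is $\kappa(g_i,\alpha_i)$, where
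\[
\kappa(g,\alpha)=\alpha g\ln\alpha-(1+\alpha g)\ln\frac{1+\alpha g}{1+g},\qquad
\frac{\partial^2\kappa}{\partial\alpha^2}=\frac g{\alpha(1+\alpha g)} .
\]
Both $\kappa$ and $\partial\kappa/\partial\alpha$ vanish at $\alpha=1$. So, uniformly in $g$,
\begin{equation}\label{eq:kappa}
\kappa(g,\alpha)\le\chi(\alpha),\qquad
\kappa(g,\alpha)=(1+o(1))\frac{(\alpha-1)^2}2\cdot\frac g{1+g}\quad\text{as }\alpha\to1 .
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $j\le k$, and let $\alpha_0,\ldots,\alpha_j$ lie in a fixed compact subset of $(0,\infty)$. If the \emph{cost} $\sum_{i\le j}\kappa(g_i,\alpha_i)$ is at most $(1-\eta)L$, then the tilted mean $j+\sum_{i\le j}\alpha_i\ell_i$ is within $o(\eps t)$ of $J(\gamma_j)$. In particular, any two such tilted means $A_+,A_-$ satisfy, for large $n$,
\begin{equation}\label{eq:star}
(1-\eps)A_+-(1+\eps)A_-\le5\eps h .
\end{equation}
\end{lemma}

\begin{proof}
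Under the tilted law, the log-likelihood ratio has mean at most $(1-\eta)L$ and variance
\[
\sum_i\alpha_ig_i(1+\alpha_ig_i)\ln^2\Bigl(1+\frac{\alpha_i-1}{1+\alpha_ig_i}\Bigr)
=O\Bigl(\sum_i\frac{(\alpha_i-1)^2g_i}{1+g_i}\Bigr)=O\Bigl(\sum_i\kappa(g_i,\alpha_i)\Bigr)=O(L).
\]
It therefore exceeds $(1-\eta/2)L$ with probability $O(1/L)$. So the tilted probability that $\sigma_j\notin J(\gamma_j)$ is at most $O(1/L)+e^{(1-\eta/2)L}L\delta=o(1)$. The tilted $Y_i$ are still independent $b$-delays, so Lemma~\ref{lem:moments}(b) gives the first claim. Then \eqref{eq:J} gives \eqref{eq:star}.
\end{proof}

\paragraph{The case $n/\nu\to\infty$.}
Put $\eps'=(1+\eta)\eps$ and $a=D(\eps')/((1-\eta)L)$. Thus $a\to0$ and $1/a=O(\nu)$.

\begin{lemma}\label{lem:block}
If $t\ge\Lambda\nu$, then with probability $1-o(1)$ at least $a^{-1}\ln(\eta\rho/100)$ states are visited for the first time during $(h,t]$.
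\end{lemma}

\begin{proof}
Fix a good $\gamma$. Let $i_0$ be the last index for which $J(\gamma_{i_0})$ meets $[0,h]$; it exists because $0\in J(\gamma_0)$. Then $J(\gamma_{i_0})\subseteq[0,7h]$. Also $t\in J(\gamma_k)$ gives $J(\gamma_k)\subseteq[0.32t,t]$, so $i_0<k$. On $\cG$, each $\gamma_i$ with $i>i_0$ is first visited during $(h,t]$. It thus suffices to rule out
\begin{equation}\label{eq:few}
k-i_0\le a^{-1}\ln(\eta\rho/100).
\end{equation}

Assume \eqref{eq:few}, so that $k-i_0=o(t)$. For $i_0<j\le k$ put
\[
B_j=j+\sum_{i\le i_0}\ell_i,\qquad s_j=\sum_{i_0<i\le j}\ell_i .
\]
Lemma~\ref{lem:tilt} with all $\alpha_i=1$, applied at $i_0$ and at $k$, gives $B_j\le8h$ and $s_k\ge t/4$. Choose $j$ to maximize $s_je^{-a(j-i_0)}$. Then
\begin{equation}\label{eq:record}
s_j\ge s_ke^{-a(k-i_0)}\ge25h/\eta,\qquad s_i\le s_je^{-a(j-i)}\quad(i_0<i\le j).
\end{equation}

Let $\theta_\pm$ solve \eqref{eq:theta} for $\eps'$. For $i_0<i\le j$ put $u_i=e^{-a(j-i+1)}$ and $\alpha_i^\pm=1/(1-\theta_\pm u_i)$. For $i\le i_0$ put $\alpha_i^\pm=1$. The function $u\mapsto\chi(1/(1-\theta_\pm u))$ is increasing on $[0,1]$. So by \eqref{eq:kappa} and \eqref{eq:I}, each of the two tilts costs at most $I(\theta_\pm)/a=(1-\eta)L$.

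Consider the distribution with mass $\ell_i/s_j$ at $u_i$. By \eqref{eq:record} it gives mass at most $e^au$ to $[0,u]$, so it stochastically dominates the uniform distribution on $[0,e^{-a}]$. The tilted means therefore satisfy
\[
A_+\ge B_j+s_jf(e^{-a}\theta_+),\qquad A_-\le B_j+s_jf(e^{-a}\theta_-).
\]
Here $f(e^{-a}\theta_\pm)=f(\theta_\pm)+o(\eps)$, because $\theta_\pm=O(\eps)$ and $\theta_+$ is bounded away from $1$. By \eqref{eq:theta} for $\eps'$,
\[
(1-\eps)f(\theta_+)-(1+\eps)f(\theta_-)=\eta\eps\bigl(f(\theta_+)+f(\theta_-)\bigr)\ge\eta\eps .
\]
Now \eqref{eq:star} gives $(\eta-o(1))s_j\le5h+2B_j\le21h$, contradicting \eqref{eq:record}.
\end{proof}

Take an integer $\rho>100/\eta$, and apply the lemma with $t$ equal to each power of $\rho$ in $[\Lambda\nu,n/2]$. There are $(1-o(1))\Lambda/\ln\rho$ such powers, and the intervals $(t/\rho,t]$ are disjoint. By Markov's inequality, with probability $1-o(1)$ the conclusion holds for all but an $o(1)$ fraction of them. In that event
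\[
R\ge(1-o(1))\cdot\frac{\ln(\eta\rho/100)}{\ln\rho}\cdot\frac{(1-\eta)D(\eps)}{D(\eps')}\cdot\nu\Lambda .
\]
Let $\rho\to\infty$ and then $\eta\to0$. Since $D(x)/x^2$ extends to a positive continuous function on $[0,3/4]$, this proves Theorem~\ref{thm:lower} in this case.

\paragraph{The case $n=\Theta(\nu)$.}
By hypothesis $\eps\to0$, so $\nu\sim L/\eps^2$. Take $\rho=1/\eta$ and $t=\lfloor(1-2\eta)n\rfloor$, and fix a good $\gamma$. Put
\[
\tau_j=\sum_{i\le j}(1+\ell_i),\qquad \bar m_i=\min\{1+\ell_i,\eps^{-1/2}\},\qquad W_j=\sum_{i\le j}\ell_i\bar m_i .
\]
Lemma~\ref{lem:tilt} with no tilt gives $\tau_k=t+o(n)$. We claim that for all $j$,
\begin{equation}\label{eq:W}
W_j\le\frac{\tau_j^2}{2\nu}+O(\eta n),
\end{equation}
where the constant in $O(\eta n)$ depends only on $\lim n/\nu$. This is clear if $W_j\le h^2/\nu$. Otherwise let $\lambda=\sqrt{2(1-2\eta)L/W_j}=O(\eps/\eta)$ and $\alpha_i^\pm=1\pm\lambda\bar m_i=1+o(1)$. Since $g_i/(1+g_i)\le\ell_i/\bar m_i$, \eqref{eq:kappa} bounds each cost by $(1+o(1))\lambda^2W_j/2\le(1-\eta)L$. The tilted means are $\tau_j-1\pm\lambda W_j$, so \eqref{eq:star} gives $\lambda W_j\le\eps(\tau_j+3h)$. Squaring proves \eqref{eq:W}.

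In particular $\ell_i\bar m_i=O(n)$, so $\max_i\ell_i=o(n)$. Define $\bar m(s)=\bar m_i$ for $s\in(\tau_{i-1},\tau_i]$, where $\tau_{-1}=0$, and let $m(s)=1+s/\nu$. We have $\int_0^{\tau_j}(\bar m-1)=\sum_{i\le j}(1+\ell_i)(\bar m_i-1)\le W_j$. Rounding $s$ up to the next $\tau_j$ therefore gives
\[
\int_0^s(\bar m-m)\le O(\eta n)\qquad\text{for all }s\le\tau_k .
\]
Since $m^{-2}$ is positive, decreasing and at most $1$, integration by parts gives the same upper bound for $\int_0^{\tau_k}(\bar m-m)m^{-2}$. By convexity of $1/x$,
\[
k+1+\sqrt\eps\,\tau_k\ge\int_0^{\tau_k}\frac1{\bar m}\ge\int_0^{\tau_k}\Bigl(\frac1m-\frac{\bar m-m}{m^2}\Bigr)\ge\nu\ln(1+n/\nu)-O(\eta n).
\]
On $\cG$ we have $R\ge k+1$, and letting $\eta\to0$ finishes this case.

\paragraph{The case $n/\nu\to0$.}
Fix $x>0$. Replace $\eps$ and $\delta$ by $\max\{\eps,u\}$ and $\max\{\delta,u\}$, choosing $u\le1/2$ by continuity so that the new value of $\nu$ is $n/x$. Then $u\to0$, and the previous case gives $R\ge(1-o(1))\,n\ln(1+x)/x$ with probability $1-o(1)$. Let $x\to0$.

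\subsection{Constant failure probability}

In the remaining case $\delta$ is bounded away from $0$, $\eps\to0$ and $\Lambda\to\infty$. We may assume $\E R\le\nu\Lambda$.

We query the counter at a random time, independent of the chain. Choose $r$ uniformly from the interval $[\ln(\nu\Lambda^2),\ln(n/\Lambda)]$, whose length is $\Lambda'\sim\Lambda$, and put $t=e^r$. Let $T$ be geometric with mean $t$, and write $\hat N=\hat N_T$. Then $T/t$ converges in law to a standard exponential, $\Pr(T>n)\to0$, and
\begin{equation}\label{eq:success}
\Pr\bigl(|\hat N-T|\le\eps T\bigr)\ge\Psi(z)-o(1).
\end{equation}
For $A\ge1$ let $\cW_A$ be the event $|\hat N-T|\le A\eps t$. Call a random variable $U$ \emph{negligible} if $\Pr(\cW_A,\ |U|>\eta t)\to0$ for all fixed $A\ge1$ and $\eta>0$.

A \emph{repeat} is a pair of times $s\le s'$ with $X_s=X_{s'}$, and its \emph{gap} is $s'-s$. Let $\Delta$ be the largest gap of a repeat in $[0,T]$.

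\begin{lemma}\label{lem:gap}
$\Delta$ is negligible.
\end{lemma}

\begin{proof}
Fix $A$, condition on $t$, and put $w=A\eps t$. Let $\Gamma$ be the number of distinct values of $\lfloor d/w\rfloor$, as $d$ ranges over the gaps of repeats in $[0,T]$. We first show that for all $j>0$,
\begin{equation}\label{eq:gaps}
\Pr(\cW_A,\ \Gamma\ge j)\le6/\sqrt j .
\end{equation}
For $i=1,2$ let $F_i(y,u)=\Pr_y(|\hat N_T-T-u|\le iw)$. Given $X_0,\ldots,X_s$ and $T\ge s$, the event $|\hat N-T-u|\le iw$ has probability $F_i(X_s,s+u)$, by memorylessness. Put $\alpha=1/\sqrt j$. Stopping at the first $s$ with $F_1(X_s,s)<\alpha$ shows that
\[
\Pr\bigl(\cW_A,\ F_1(X_s,s)<\alpha\text{ for some }s\le T\bigr)\le\alpha .
\]
Call $u\in w\mathbb Z$ \emph{active} if $F_2(X_s,s+u)\ge\alpha$ for some $s\le T$. Stopping at the first such $s$ shows that
\[
\alpha\,\Pr(u\text{ is active})\le\Pr(|\hat N-T-u|\le2w).
\]
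Summing over $u$, the expected number of active points is at most $5/\alpha$. Now let $s\le s'\le T$ be a repeat with gap $d$, and suppose $F_1(X_{s'},s')\ge\alpha$. Then $F_1(X_s,s+d)\ge\alpha$, so $w\lfloor d/w\rfloor$ is active. The left side of \eqref{eq:gaps} is thus at most $\alpha+5/(\alpha j)$, as claimed.

We now average over $r$. Fix $\eta\le1/2$, put $\omega=3\ln(1/\eta)$, and fix $B>\omega$. Let $\Omega$ be the set of reals $x$ for which the infinite trajectory has a repeat in $[0,e^x/\eta]$ with gap greater than $\eta e^x$. This set is independent of $r$. Call $x\in\Omega$ \emph{sparse} if $\Omega\cap[x-B^2,x]$ has measure at most $B$. In an interval of length $B^2$, the sparse points to the left of any given sparse point have measure at most $B$, and hence so do all the sparse points. Therefore $\Pr(r\text{ is sparse})\le1/B+o(1)$.

Suppose that $\Delta>\eta t$ and $\eta t\le T\le t/\eta$, so that $r\in\Omega$, and that $r$ is not sparse. Then $\Omega\cap[r-B^2,r-\omega]$ has measure greater than $B-\omega$. It thus contains at least $j=(B-\omega)/(2\omega)$ points at mutual distance at least $\omega$. Each such point $x$ supplies a repeat in $[0,\eta^2t]\subseteq[0,T]$ with gap in $(\eta e^x,e^x/\eta]$. Any two of these gaps have ratio at least $2$, and all exceed $\eta e^{-B^2}t$, which is at least $w$ for large $n$. So $\Gamma\ge j$. By \eqref{eq:gaps},
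\[
\limsup\Pr(\cW_A,\ \Delta>\eta t)\le2\eta+1/B+6/\sqrt j .
\]
Letting $B\to\infty$ leaves $2\eta$. The left side can only grow as $\eta$ decreases, so it is $0$.
\end{proof}

Fix $\xi\in(0,1)$ and put $b=\xi\eps t$. Given $t$, Lemma~\ref{lem:erase} applies to the chain stopped at $T$. Call an excursion \emph{long} if its length exceeds $b$. Let $\ell_i$ be the mean of $Y_i$ given $t$, $\gamma$ and the absence of long excursions from piece $i$. Call $i$ \emph{regular} if $\ell_i\le b$ and piece $i$ has no long excursion.

\begin{lemma}\label{lem:regular}
$T-\sum_{i\text{ regular}}Y_i$ is negligible.
\end{lemma}

\begin{proof}
The difference is $k$ plus the sum of the irregular $Y_i$. The term $k$ is negligible, since $k\le R$ when $T\le n$, and $\E R\le t/\Lambda$. Each $Y_i$ is at most $\Delta$. By Lemma~\ref{lem:gap}, it suffices to show that the number of irregular indices is bounded in probability on $\cW_A$.

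Condition on $t,\gamma,\hat N$. As $\hat N$ is computed from $\gamma_k$ and fresh randomness, the pieces keep the law given by Lemma~\ref{lem:erase}. Let $\pi_i$ be the probability that $i$ is irregular. We claim that $Q(Y_i;b/2)\le1-c\pi_i$.

Cut piece $i$ just before each long excursion. This gives $Y_i=Y'+\zeta_1+\cdots+\zeta_G$ with all variables independent. Here $Y'$ is a $b$-delay with mean $\ell_i$, each $\zeta$ exceeds $b$, and $G$ is geometric. If $\ell_i>b$ then $\Var Y'>b^2$, and Lemma~\ref{lem:moments}(b) gives $Q(Y_i;b/2)\le Q(Y';b/2)\le1-c$. Suppose instead that $\ell_i\le b$. Given $Y'$ and the $\zeta$'s, at most one value of $G$ puts $Y_i$ in a given interval of length $b/2$. So $Q(Y_i;b/2)\le\Pr(G=0)=1-\pi_i$, proving the claim.

Let $\Pi=\sum_i\pi_i$. By \eqref{eq:KR}, $\cW_A$ has conditional probability at most $CA/(\xi\sqrt\Pi)$. There are more than $x$ irregular indices with conditional probability at most $\Pi/x$. The smaller of these two bounds is $O_{A,\xi}(x^{-1/3})$, whatever $\Pi$ is.
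\end{proof}

Let $\phi(y)$ be the time of the first visit to $y$. We measure the rate at which new states appear by
\[
Z=\frac4{T^2}\sum_{y:\,\phi(y)\le T}\phi(y)^2\quad\text{if }1\le T\le n,\qquad Z=0\quad\text{otherwise}.
\]
The weights come from the usual Cauchy--Schwarz proof of the Hardy-type inequality $\sum_jj/(a_1+\cdots+a_j)\le2\sum_j1/a_j$ \cite{Knopp28}.

\begin{lemma}\label{lem:gauss}
$\Pr(|\hat N-T|\le\eps T)\le\E\,\Psi(\eps\sqrt Z)+o(1)$.
\end{lemma}

\begin{proof}
Let $\cF$ be generated by $t$, $\gamma$, $\hat N$, the set of regular indices and the irregular $Y_i$. Given $\cF$, the regular $Y_i$ are independent $b$-delays with means $\ell_i\le b$, and $T$ is their sum plus a constant. In this proof, sums over $i$ run over regular indices only. Put
\[
p=\Pr\bigl(|\hat N-T|\le\eps T\mid\cF\bigr),\qquad V=\Var(T\mid\cF),\qquad s_j=\sum_{i\le j}\ell_i .
\]
By Lemma~\ref{lem:moments}(a), $\sum_i\ell_i^2\le V\le2bs_k$, and the Berry--Esseen error for $T$ given $\cF$ is at most $Cb/\sqrt V$.

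\emph{A lower bound on $V$.} Since $\E(s_k\mid t)\le t$, we have $\E(V/t^2)\le2\eps$. By Kolmogorov's maximal inequality and Lemma~\ref{lem:gap}, the variable
\[
U=\Delta+\max_j\Bigl|\sum_{i\le j}(Y_i-\ell_i)\Bigr|
\]
is negligible. Also $T\ge\phi(\gamma_j)\ge\sigma_j-\Delta\ge s_j-U$. Comparing a sum with an integral and then applying Cauchy--Schwarz,
\[
\tfrac12(s_k-U)_+^2\le\sum_i\ell_i(s_i-U)_+\le\sqrt V\Bigl(\sum_{\phi(y)\le T}\phi(y)^2\Bigr)^{1/2}.
\]
The right side equals $\frac12T\sqrt{VZ}$ when $1\le T\le n$. The difference $T-(s_k-U)$ is negligible by Lemma~\ref{lem:regular}, and $\hat N-T$ is negligible by definition. Hence on $\cW_A$, outside an event of probability $o(1)$,
\begin{equation}\label{eq:VZ}
\max\bigl\{T,\ |\hat N|/(1-\eps^2)\bigr\}\le(1+\xi)\sqrt{VZ}.
\end{equation}

\emph{The contribution of $\cW_A$.} Put $v=\sqrt V/(\eps t)$ and assume \eqref{eq:VZ}. Success requires $T$ to lie in an $\cF$-measurable interval of half-length $\eps|\hat N|/(1-\eps^2)$. If $v\ge\sqrt\xi$, the Berry--Esseen theorem gives
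\[
p\le\Psi\bigl((1+\xi)\eps\sqrt Z\bigr)+C\xi/v\le\Psi(\eps\sqrt Z)+O(\sqrt\xi).
\]
If $v<\sqrt\xi$ and $T\ge\xi^{1/4}t$, then \eqref{eq:VZ} gives $\eps\sqrt Z\ge\xi^{-1/4}/2$. So $\Psi(\eps\sqrt Z)\ge1-4\sqrt\xi$, and the same bound on $p$ holds. As $\Pr(T<\xi^{1/4}t)\le\xi^{1/4}+o(1)$,
\[
\E(p\,\mathbf 1_{\cW_A})\le\E\,\Psi(\eps\sqrt Z)+O(\xi^{1/4})+o(1).
\]

\emph{The contribution of $\cW_A^c$.} Let $A\ge4$, $p_1=\Pr(\cW_{\sqrt A}\mid\cF)$ and $p_2=\Pr(\cW_A^c\mid\cF)$. The Berry--Esseen theorem gives $p_1\le C\sqrt A/v$. Two conditionally independent copies of $T$ differ by more than $A\eps t/2$ with probability at least $p_1p_2$, so $p_1p_2\le8v^2/A^2$ by Chebyshev's inequality. Together these give $p_1p_2=O(A^{-1/3})$ for every $v$. Success implies $\cW_{\sqrt A}$ unless $T>\sqrt A\,t$. Therefore
\[
\E(p\,\mathbf 1_{\cW_A^c})=\E(pp_2)\le\E(p_1p_2)+A^{-1/2}=O(A^{-1/3}).
\]

Add the two contributions. Neither $\E p$ nor $Z$ depends on $\xi$ or $A$, so we may let $\xi\to0$ and $A\to\infty$.
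\end{proof}

It remains to bound $\E Z$. For $s\ge1$,
\[
\Pr(T=s)\le\frac1{\Lambda'}\int_0^\infty\frac{t^s}{(1+t)^{s+1}}\frac{dt}t=\frac1{s\Lambda'} .
\]
We have $\phi^2\sum_{s\ge\phi}s^{-3}\le\frac12+\frac1\phi$, and distinct states have distinct first-visit times. Hence
\[
\E Z\le\frac4{\Lambda'}\,\E\sum_{y:\,1\le\phi(y)\le n}\Bigl(\frac12+\frac1{\phi(y)}\Bigr)\le\frac{2\E R+8\sqrt{\E R}}{\Lambda'} .
\]
Since $\E R\le\nu\Lambda=O(\Lambda/\eps^2)$, this gives $\eps^2\E Z\le2\eps^2\E R/\Lambda+o(1)$. The function $x\mapsto\Psi(\sqrt x)$ is concave. So \eqref{eq:success}, Lemma~\ref{lem:gauss} and Jensen's inequality yield
\[
\Psi(z)\le\Psi\Bigl(\sqrt{2\eps^2\E R/\Lambda}\Bigr)+o(1).
\]
Here $z$ is bounded away from $0$ and $\infty$, so $\E R\ge(1-o(1))z^2\Lambda/(2\eps^2)=(1-o(1))\,\nu\ln(1+n/\nu)$. This completes the proof of Theorem~\ref{thm:lower}.

\appendix
\section{One limit is not enough}

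For each of $\delta$, $\eps$ and $\nu/n$, we give parameters for which that quantity tends to $0$ and the formula of Theorem~\ref{thm:main} fails. In the first two examples $n=o(\nu)$, so the formula would give $(1+o(1))n$ states.

\emph{Only $\delta\to0$.} Let $\eps=1/2$. Count exactly until the count reaches $\lceil n/3\rceil$, and from then on stay in one state and answer $n/2$. This counter never fails and has $n/3+O(1)$ states.

\emph{Only $\eps\to0$.} Let $\delta=1/2$. Count modulo $\lceil(n+1)/2\rceil$ and guess the quotient with a fair coin. The answer is exact with probability $1/2$, and there are $n/2+O(1)$ states.

\emph{Only $\nu/n\to0$.} Let $\eps=1/2$ and fix $\delta<1/2$. The counts $N_1=1$, $N_{i+1}=3N_i+1$ have disjoint sets of correct answers. Each $N_i\le n$ needs a state whose answer is correct for it with probability greater than $1/2$, and these states are distinct. So $K\ge\log_3n-O(1)\ge0.9\ln n$ for large $n$. Numerically, however, $D(1/2)\approx0.30$, so $\nu\approx0.75$ when $\delta$ is close to $1/2$.

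\end{document}
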